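\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Stability of Periodic Travelling Waves\\ in Infinite Dimer Granular Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spectral stability of periodic travelling waves in an infinite granular dimer chain without precompression. At most three adjacent beads are in contact in these waves, and we use this fact to reduce the Floquet problem exactly to a quartic polynomial. For long waves we decide stability at every mass ratio. They are stable except in a narrow window of mass ratios that ends at, but does not include, equal masses. For small mass ratios we decide stability at every wave number, rational or not, and find a single threshold.
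\end{abstract}

\tableofcontents

\section{Introduction}

Granular chains are Fermi--Pasta--Ulam (FPU) lattices whose particles repel each other by the Hertzian force when they touch and do not interact otherwise. Their theory and applications are reviewed in \cite{Chong}. Without precompression such a chain has no linear waves, so its periodic waves are strongly nonlinear at every amplitude.

Existence of periodic travelling waves has been studied by several methods. For diatomic FPU lattices, Qin \cite{Qin} used a variational approach, and Faver, Hupkes and Wright \cite{FHW} constructed waves of small amplitude. Waves in granular dimers were computed by Jayaprakash, Vakakis and Starosvetsky \cite{JVS}. For identical beads, James \cite{James} proved that waves exist near binary oscillations and that each bead has a phase of free flight. These waves appeared robust in his simulations, but he left open whether they have very slow instabilities.

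The closest work to ours is that of Betti and Pelinovsky \cite{BP}. They continued dimer waves with wave number $q$ from the anti-continuum limit $\varepsilon=0$, where $\varepsilon^2$ is the mass ratio. For rational $q/\pi$ they closed the chain into a ring and obtained, for small $\varepsilon$, stability of long waves and instability of short ones. Their argument treats one ring at a time and degenerates at $q=0$. They conjectured the same result for all $q$, and they concluded from computations on small rings that long waves remain stable up to $\varepsilon=1$. We know of no later stability theorem for these waves.

In this paper we treat the infinite chain, for any contact exponent $\alpha>1$, and prove the following.
\begin{itemize}
\item For small $q>0$ the wave exists for all $\varepsilon\in(0,1]$. It is spectrally stable if and only if $\varepsilon\le\varepsilon_*(q)$ or $\varepsilon=1$, where $1-\varepsilon_*(q)\sim k_\alpha q^{\alpha+1/2}$ with an explicit $k_\alpha>0$. Thus the numerical conclusion of \cite{BP} holds outside a narrow window and fails inside it. The case $\varepsilon=1$ shows that the waves of \cite{James} near binary oscillations are spectrally stable.
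\item For $\varepsilon$ below a constant independent of $q$, the wave with $q\in[0,\frac\pi2]$ is spectrally stable if and only if $q\le q_*(\varepsilon)$. This proves the conjecture of \cite{BP}.
\end{itemize}

The main step is an exact solution of the linearized problem. The motion splits into isolated groups of one, two and three beads, and symmetries determine the linearized flow of each group up to four numbers. This gives a quartic characteristic equation. To analyze it we use G{\aa}rding's theorem on hyperbolic polynomials \cite{Garding} and an argument of the kind that relates real-rooted exponential sums to Lee--Yang polynomials \cite{ACV}.

Section 2 describes the model. Section 3 constructs the waves and finds their pattern of contacts. Section 4 derives the characteristic equation and proves the stability theorems. Section 5 lists what remains open.

\section{Formalism}

\subsection{The model}

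Let $x_j$ be the displacement of bead $j$, which is light for even $j$ and heavy for odd $j$, and let $r_j=x_j-x_{j+1}$. The equations of motion are
\begin{equation}\label{chain}
\ddot x_j=\kappa_j\,[f(r_{j-1})-f(r_j)],\qquad f(r)=\max(r,0)^\alpha,\qquad j\in\Z,
\end{equation}
where $\alpha>1$ is fixed ($\alpha=\frac32$ for spheres). The inverse masses are
$$
\kappa_{2n}=a:=\frac1{1+\varepsilon^2},\qquad \kappa_{2n+1}=b:=\frac{\varepsilon^2}{1+\varepsilon^2},\qquad 0\le\varepsilon\le1,
$$
so that $a+b=1$. This is the system of \cite{BP} with the physical displacements multiplied by $(1+\varepsilon^2)^{1/(\alpha-1)}$, which does not affect Floquet multipliers. We put
$$
\gamma=\sqrt{ab},\qquad \beta=\frac2{\alpha-1},\qquad B=\beta+1,\qquad F(r)=\int_0^rf .
$$
System (\ref{chain}) is invariant under shifts of time and under the scaling $x_j(t)\mapsto\omega^\beta x_j(\omega t)$, $\omega>0$.

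\subsection{Periodic travelling waves}

We consider $2\pi$-periodic solutions with
\begin{equation}\label{tw}
x_{j+2}(t)=x_j(t+2q).
\end{equation}
The substitution $t\mapsto\pi-t$ exchanges $q$ and $\pi-q$. We therefore take $q\in[0,\frac\pi2]$ and write
$$
d=\pi-q .
$$
The symmetric waves of \cite{BP} satisfy $r_0(t)=R(t)$ and $r_{-1}(t)=R(-t)$, where $R$ is a $2\pi$-periodic solution, with zero mean, of
\begin{equation}\label{profile}
\ddot R(t)=-f(R(t))+af(R(-t))+bf(R(-t-2q)).
\end{equation}
Conversely, let $R$ be such a solution. Let $\partial^{-2}$ subtract the mean of a periodic function and then take its periodic second primitive with zero mean. With $\mathcal F=\partial^{-2}f(R)$, the formulas
\begin{equation}\label{recover}
x_0(t)=a[\mathcal F(-t)-\mathcal F(t)],\qquad x_1(t)=b[\mathcal F(t)-\mathcal F(-t-2q)]
\end{equation}
and (\ref{tw}) define a solution of (\ref{chain}) with these $r_0$ and $r_{-1}$.

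\subsection{Limiting solutions}

Let $\varphi$ be the odd solution of $\ddot\varphi+|\varphi|^{\alpha-1}\varphi=0$ with minimal period $2\pi$ and $s_0:=\dot\varphi(0)>0$. It satisfies $\varphi(\pi-t)=\varphi(t)$ and $\int_0^\pi\varphi^\alpha dt=2s_0$.

The function $R=\varphi$ solves (\ref{profile}) in two cases: for $b=0$ and any $q$, which is the anti-continuum limit, and for $q=0$ and any $b$. For $q=\frac\pi2$, a solution is $R=a^{-1/(\alpha-1)}\varphi$. All three solutions appear in \cite{BP}, as does, up to a constant factor, the function
\begin{equation}\label{J}
J(q)=\frac{\pi}{2s_0^2}\int_{-q}^{q}\varphi^\alpha(q+t)\,\varphi^\alpha(q-t)\,dt .
\end{equation}

\section{Persistence of periodic travelling waves near $\varepsilon q=0$}

\subsection{Main result}

\begin{theorem}\label{thm1}
There is $\delta_0>0$ with the following property. For $b\in[0,\frac12]$ and $q\in[0,\frac\pi2]$ with $bq^2\le\delta_0$, equation (\ref{profile}) has a unique $2\pi$-periodic solution with zero mean within a fixed uniform distance of $\varphi(\cdot+bq)$. The functions $R$ and $\dot R$ are $C^1$ in $(t,b,q)$, and
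\begin{equation}\label{close}
R(t)=\varphi(t+bq)+O(bq^2),\qquad \dot R(t)=\dot\varphi(t)+O(bq).
\end{equation}
Modulo $2\pi$, $R$ has two zeros, both simple, and is positive exactly on $(-t_a,\,d+t_b)$, where
\begin{equation}\label{pattern}
0\le t_a\le q,\qquad 0\le t_b\le q,\qquad t_a+t_b\le d .
\end{equation}
\end{theorem}

\begin{remark}\label{rem-mono}
For small $b$ these are the waves of \cite{BP}, by uniqueness. For $b=\frac12$, $R(d-t)$ also solves (\ref{profile}), so uniqueness gives $R(d-t)=R(t)$ and $x_j(t)=x_0(t-jd)$. These are the waves of \cite{James} with wave number $\pi-q$.
\end{remark}

\begin{remark}\label{rem-groups}
Put $t_j=t_a$ for even $j$ and $t_j=t_b$ for odd $j$. Modulo $2\pi$, we have $r_j>0$ exactly on $(jd-t_j,\,(j+1)d+t_{j+1})$. By (\ref{pattern}), each of the following groups has no contact with the rest of the chain:
\begin{itemize}
\item the {\em triple} $j-1,j,j+1$ for $|t-jd|\le t_j$;
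\item the {\em pair} $j,j+1$ for $jd+t_j\le t\le(j+1)d-t_{j+1}$;
\item the single bead $j-1$ for $jd+t_j\le t\le jd+2q-t_j$.
\end{itemize}
After its free flight, bead $j-1$ joins the triple around bead $j-2$ centred at the time $jd+2q=(j-2)d+2\pi$. These phases and their $2\pi$-translates cover the whole motion. We call a triple light or heavy according to its middle bead.
\end{remark}

\subsection{Proof of Theorem \ref{thm1}}

With $R(t)=P(t+bq)$, the problem becomes $P=\mathcal G_{b,q}f(P)$ in the space of continuous periodic functions, where
$$
(\mathcal G_{b,q}y)(t)=-(\partial^{-2}y)(t)+a(\partial^{-2}y)(2bq-t)+b(\partial^{-2}y)(-2aq-t).
$$
This operator is compact and is $C^1$ in $(b,q)$ in the operator norm. The first-order Taylor terms of the two shifts cancel, so $\|\mathcal G_{b,q}-\mathcal G_{0,0}\|=O(bq^2)$.

Suppose that $\rho=\mathcal G_{0,0}(f'(\varphi)\rho)$. Then $\rho$ is odd and solves $\ddot\rho+\alpha|\varphi|^{\alpha-1}\rho=0$. Hence it is a multiple of $\beta\varphi+t\dot\varphi$, and periodicity forces $\rho=0$. The Implicit Function Theorem, with the operator $\mathcal G$ as the parameter, now gives existence, uniqueness, $C^1$ dependence and the first estimate in (\ref{close}). Differentiating $P=\mathcal G_{b,q}f(P)$ in $t$ gives the statements about $\dot R$. Since $bq\le\delta_0^{1/2}$, $R$ has exactly two zeros per period, a simple zero $-t_a$ near $0$ and a simple zero $d+t_b$ near $\pi$.

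It remains to prove (\ref{pattern}). By (\ref{close}),
$$
t_a=bq\,(1+O(q)),\qquad t_b=q-bq\,(1+O(q)).
$$
Hence (\ref{pattern}) holds for all $b$ when $q$ is below some $\bar q>0$.

For $q\ge\bar q$, we can make $b$ small by decreasing $\delta_0$. By (\ref{recover}),
$$
R(0)=b[\mathcal F(-2q)-\mathcal F(0)],\qquad R(\pi)=b[\mathcal F(\pi-2q)-\mathcal F(\pi)].
$$
Both brackets are $C^1$ in $(b,q)$. They vanish at $q=\frac\pi2$, where $R$ is a multiple of $\varphi$. Their quotients by $\pi-2q$ are therefore continuous up to $q=\frac\pi2$. At $b=0$ we have $\ddot{\mathcal F}=f(\varphi)-s_0/\pi$ and $\mathcal F(0)=\mathcal F(\pm\pi)$, so the brackets equal
$$
\frac{s_0}{\pi}q(\pi-2q)\qquad\mbox{and}\qquad\frac{s_0}{\pi}q(\pi-2q)-\varphi(2q).
$$
Concavity of $\dot\varphi$ on $[0,\frac\pi2]$ gives $\varphi(t)\ge s_0t(\pi-t)/\pi$ on $[0,\pi]$. So the second bracket is at most $-s_0q(\pi-2q)/\pi$.

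For small $b$ it follows that $0\le R(0)=O(b(\pi-2q))$ and $R(\pi)\le0$. Hence $0\le t_a\le\min(q,\pi-2q)$ and $0<t_b\le q$, which implies (\ref{pattern}). This proves Theorem \ref{thm1}.

\section{Spectral stability of periodic travelling waves}

\subsection{Linearization on the infinite chain}

Let $b>0$. Perturbations $u_j$ of the wave satisfy
\begin{equation}\label{lin}
\ddot u_j=\kappa_j\,[f'(r_{j-1})\rho_{j-1}-f'(r_j)\rho_j],\qquad\rho_j=u_j-u_{j+1}.
\end{equation}
Let $\mathcal M$ be the time-$2\pi$ map of (\ref{lin}) on $\ell^2(\Z;\C^2)$. The wave is {\em spectrally stable} if the spectrum of $\mathcal M$ lies on the unit circle. The symmetry $u_j(t)\mapsto u_{-j}(-t)$ conjugates $\mathcal M$ to $\mathcal M^{-1}$, so it is enough to exclude spectrum outside the circle.

We use the usual Floquet--Bloch reduction by the symmetry (\ref{tw}); compare \cite{RG}.

\begin{lemma}\label{lem-bloch}
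The number $e^{2\pi\lambda}$ is in the spectrum of $\mathcal M$ if and only if, for some $\theta\in\R$, system (\ref{lin}) has a nonzero solution with
\begin{equation}\label{bloch}
u_{j+2}(t+2d)=e^{2\xi}u_j(t),\qquad u_{j-2}(t+2q)=e^{2\eta}u_j(t),
\end{equation}
where $\xi=d\lambda+i\theta$ and $\eta=q\lambda-i\theta$.
\end{lemma}

To see this, write (\ref{lin}) as a first-order system $\dot{\bf u}=\mathcal A(t){\bf u}$. By variation of constants, $e^{2\pi\lambda}-\mathcal M$ is invertible if and only if $\partial_t+\lambda-\mathcal A:H^1_{\rm per}(\ell^2)\to L^2_{\rm per}(\ell^2)$ is invertible. Shifting the $j$th component in time by $jd$ is unitary and makes this operator commute with $j\mapsto j+2$.

The Fourier transform in $j$ then gives a norm-continuous family, periodic in $\theta$, of operators from $H^1_{\rm per}(\C^4)$ to $L^2_{\rm per}(\C^4)$. Each is Fredholm of index zero. So the full operator is invertible if and only if each member is injective. Kernel elements correspond to solutions $u_j(t)=e^{\lambda t}U_j(t-jd)$ with periodic $U_j$ and $U_{j+2}=e^{2i\theta}U_j$, which is (\ref{bloch}). This proves Lemma \ref{lem-bloch}.

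\subsection{Main results}

The first result covers every mass ratio.

\begin{theorem}\label{thm2}
There is $q_1>0$ such that, for each $q\in(0,q_1]$, there is $\varepsilon_*(q)\in(0,1)$ with the following property. The wave of Theorem \ref{thm1} with $\varepsilon\in(0,1]$ is spectrally stable if and only if $\varepsilon\le\varepsilon_*(q)$ or $\varepsilon=1$. As $q\to0$,
\begin{equation}\label{window}
1-\varepsilon_*(q)\sim k_\alpha\,q^{\alpha+1/2},\qquad
k_\alpha^2=\frac{\pi\alpha\,\Gamma(\alpha+1)^2}{(\alpha+1)\,\Gamma(2\alpha+2)}\,s_0^{2\alpha-2}.
\end{equation}
For $\varepsilon_*(q)<\varepsilon<1$, the spectrum of $\mathcal M$ contains a real number $\mu<-1$. For $q=0$, the wave is spectrally stable for all $\varepsilon\in(0,1]$.
\end{theorem}

The second result covers every wave number.

\begin{theorem}\label{thm3}
There is $\varepsilon_0>0$ such that, for each $\varepsilon\in(0,\varepsilon_0)$, there is $q_*(\varepsilon)\in(0,\frac\pi2)$ with the following property. The wave of Theorem \ref{thm1} with $q\in[0,\frac\pi2]$ is spectrally stable if and only if $q\le q_*(\varepsilon)$. As $\varepsilon\to0$, $q_*(\varepsilon)$ tends to the unique root $q_0\in(0,\frac\pi2)$ of $J(q)=1$.
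\end{theorem}

\begin{remark}
On a ring that carries the wave, the discrete Fourier transform splits each Floquet solution into solutions of the form (\ref{bloch}). The stability statements therefore hold on all such rings, with constants independent of their length. For $\alpha=\frac32$, the value $q_0\approx0.915$ is reported in \cite{BP}, and the window (\ref{window}) has width of order $q^2$.
\end{remark}

\begin{remark}\label{rem-ring}
For $q=\pi/L\le q_1$ with integer $L$, the multiplier $\mu<-1$ already occurs on the ring of $2L$ beads if $L$ is odd, and on the ring of $4L$ beads if $L$ is even. The computations in \cite{BP} use $2L$ beads. They show a period-doubling instability near $\varepsilon=1$ for $L=3$ and none for $L=4,5,6$. Since $q_1$ is not explicit, Theorem \ref{thm2} makes no claim about these particular values of $L$.
\end{remark}

\subsection{The linearized motion of a triple}

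Fix a triple and measure time from its centre, so that it lasts for $|t|\le t_*$. Let $\kappa$ be the inverse mass of its middle bead and $\kappa'=1-\kappa$. Its left and right overlaps $r_-$ and $r_+$ satisfy
\begin{equation}\label{three}
\ddot r_\pm=-f(r_\pm)+\kappa f(r_\mp),\qquad r_-(t)=r_+(-t),
\end{equation}
and $r_-(t_*)=0$. Define
\begin{gather*}
\Phi_+(t)=\int_{-t_*}^tf(r_+),\qquad\Phi_-(t)=\int_t^{t_*}f(r_-),\\
S=\int_{-t_*}^{t_*}f(r_+)\Phi_-\,dt,\qquad E=\tfrac12\dot r_+(t_*)^2+F(r_+(t_*))>0 .
\end{gather*}
By (\ref{three}), the quantity
$$
v=\dot r_++\Phi_++\kappa\Phi_-=-\dot r_-+\Phi_-+\kappa\Phi_+
$$
is constant. Its value at $-t_*$ shows that $v>0$. Evaluating both expressions at $t_*$, and integrating the first against $f(r_+)=\dot\Phi_+$, we find
\begin{equation}\label{identities}
(\dot r_-+\kappa\dot r_+)(t_*)=-\kappa'v,\qquad E-F(r_+(-t_*))=\tfrac12v^2-\kappa S .
\end{equation}
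These identities hold for every solution of (\ref{three}) on $[-t_*,t_*]$, whether or not $r_-(t_*)=0$. For the triple itself, we put
$$
\iota=S/E,\qquad p=v/\sqrt{2E}=(1+\kappa\iota)^{1/2},
$$
and we define $l$ by writing the tangent line of $r_-+\kappa r_+$ at $t_*$ as $v[(1+\kappa)l-\kappa't]$.

The linearization of (\ref{three}) is
\begin{equation}\label{lin3}
\ddot\rho_\pm=-f'(r_\pm)\rho_\pm+\kappa f'(r_\mp)\rho_\mp .
\end{equation}
We call a solution even if $\rho_-(t)=\rho_+(-t)$ and odd if $\rho_-(t)=-\rho_+(-t)$. For every affine function $\psi(t)$, time shifts and scaling give the solution $\psi\dot r_\pm+\beta\dot\psi r_\pm$. The same expression solves the linearized equation of an isolated pair.

Write $W(y_1,y_2)=y_1\dot y_2-\dot y_1y_2$. Since $\ddot r_+=-f(r_+)$ at $t_*$, we have
\begin{equation}\label{wr}
W(\dot r_+,\,t\dot r_++\beta r_+)(t_*)=2BE\ne0 .
\end{equation}
So each solution of (\ref{lin3}) determines unique affine functions $\psi_\pm$ such that $\rho_\pm$ and $\psi_\pm\dot r_\pm+\beta\dot\psi_\pm r_\pm$ have the same Cauchy data at $\pm t_*$. We call the triple {\em regular} if the map $\rho\mapsto(\psi_-,\psi_+)$ is bijective. Finally, let $Y_\pm$ be the tangent line of $\rho_\mp+\kappa\rho_\pm$ at $\pm t_*$.

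\begin{lemma}\label{lem-table}
For a regular triple, system (\ref{lin3}) has the following basis of solutions:
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$(\psi_-,\psi_+)$ & parity & $Y_+/v$\\ \hline
$(1,1)$ & odd & $-\kappa'$\\
$(t,t)$ & even & $\beta(1+\kappa)l-B\kappa't$\\
$(-1,1)$ & even & $p^{-2}\,[(1+\kappa)(1+\beta\kappa lg)-B\kappa\kappa'g\,t]$\\
$(-t,t)$ & odd & $m+B(1+\kappa)p^{-2}\,t$\\ \hline
\end{tabular}
\end{center}
Here $m$ is a real number, defined by the last row, and
\begin{equation}\label{g}
g=\frac1{BE}\int_{-t_*}^{t_*}f'(r_+)\,\rho_+\,\Phi_-\,dt ,
\end{equation}
where $\rho$ is the third solution. Moreover, $Y_-(t)=Y_+(-t)$ for even solutions and $Y_-(t)=-Y_+(-t)$ for odd ones.
\end{lemma}

The reflection $\rho_\pm(t)\mapsto\rho_\mp(-t)$ sends $\psi_\pm(t)$ to $-\psi_\mp(-t)$ and $Y_\pm(t)$ to $Y_\mp(-t)$. This gives the parities and the last statement. The first two rows are the solutions generated by symmetries. Their $Y_+$ follows from the definition of $l$, because $\ddot r_-+\kappa\ddot r_+=-(1-\kappa^2)f(r_-)$ vanishes at $t_*$.

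Write $Y_+/v$ as $e_0-e_1t$ in the third row and as $m+m_1t$ in the fourth. The third solution is even, so it is tangent to a family of solutions of (\ref{three}). Differentiate (\ref{identities}) along this family, keeping $t_*$ fixed. The variation of $E$ vanishes because $(\rho_+,\dot\rho_+)=(\dot r_+,-f(r_+))$ at $t_*$. The variation of $F(r_+(-t_*))$ vanishes because $f(0)=0$. Hence $ve_1=\kappa'\delta v$ and $v\,\delta v=\kappa\,\delta S$. By reflection, the two terms of $\delta S$ are equal, so $\delta S=2BEg$. Thus $e_1=B\kappa\kappa'g/p^2$.

For two solutions $\rho,\tilde\rho$ of (\ref{lin3}), the symplectic form
$$
W(\rho_+,\tilde\rho_+)+\frac{W(\rho_-+\kappa\rho_+,\ \tilde\rho_-+\kappa\tilde\rho_+)}{1-\kappa^2}
$$
is constant. It changes sign under the reflection, so it vanishes for solutions of equal parity. Evaluating it at $t_*$ with the help of (\ref{wr}), for the even pair and for the odd pair, we obtain
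$$
B(1-\kappa^2)p^{-2}=B\kappa'e_0-\beta(1+\kappa)le_1,\qquad B(1-\kappa^2)p^{-2}=\kappa'm_1 .
$$
These equations give $e_0$ and $m_1$ and prove Lemma \ref{lem-table}.

\subsection{Computation of the coefficients}

A triple is determined by $\kappa$, $h=r_+(0)$ and $s=\dot r_+(0)$. For the light triple, $(\kappa,h,s)=(a,R(0),\dot R(0))$. For the heavy one, $(\kappa,h,s)=(b,R(d),-\dot R(d))$. We mark their coefficients by the subscripts $a$ and $b$. The definitions of regularity and of $\iota,g,l,m$ also make sense for $\kappa=0$ and $\kappa=1$.

\begin{lemma}\label{lem-coeff}
(i) If $s>0$ and $\nu=h^{\alpha+1}s^{-2}$ is small, the triple is regular and
$$
\iota=\nu^2A_1,\qquad g=h^{2\alpha+1}s^{-3}A_2,\qquad l=hs^{-1}A_3,\qquad m=hs^{-1}A_4 .
$$
The $A_i$ are smooth functions of $\kappa\in[0,1]$ and of small $\nu\ge0$, and
$$
A_2(\kappa,0)=\frac2B\int_{-1}^1(1-t^2)^\alpha dt=\frac{2^{2\alpha+2}\,\Gamma(\alpha+1)^2}{B\,\Gamma(2\alpha+2)} .
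$$
(ii) For small $b$ the heavy triple is regular for all $q\in[0,\frac\pi2]$. As $b\to0$, uniformly in $q$,
$$
\iota_b=O(1),\qquad g_b\to\frac{4J(q)}{\pi B},\qquad l_b\to q,\qquad m_b\to-\beta q .
$$
The coefficients of both triples are $C^1$ in $(b,q)$, $b\geq0$, near $\{0\}\times(0,\frac\pi2)$.
\end{lemma}

If $h=0$, then $t_*=0$ and (i) is immediate. Otherwise, measure $r_\pm$ in units of $h$ and time in units of $h/s$. This multiplies the right sides of (\ref{three}) and (\ref{lin3}) by $\nu$, makes the initial data $r_\pm(0)=1$, $\dot r_\pm(0)=\pm1$, and produces the stated prefactors.

At $\nu=0$ we have $r_\pm=1\pm t$, $t_*=1$ and $E=\frac12$. The $\rho_\pm$ are arbitrary affine functions, so the triple is regular by (\ref{wr}). The third solution has $\rho_+=1$, and integration by parts in (\ref{g}) gives $A_2(\kappa,0)$.

To prove smoothness, note that by parity all quantities can be computed on $[0,t_*]$. Near any solution with $\dot r_-<0$ and $r_+>0$ on this interval, we take $r_-\in[0,1]$ as the independent variable. The non-smooth factors $f(r_-)$ and $f'(r_-)$ then become fixed continuous coefficients. The equations are smooth in the unknowns and in $(\kappa,\nu)$, so their solutions depend smoothly on $(\kappa,\nu)$. This applies at $\nu=0$ and proves (i).

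At $b=0$ the heavy triple has $t_*=q$ and $r_\pm=\varphi(q\pm t)$. The two equations (\ref{lin3}) decouple, so $\rho_\pm=\psi_\pm\dot r_\pm+\beta\dot\psi_\pm r_\pm$ on the whole interval and the triple is regular. The tangent line of $r_-$ at $t_*$ is $s_0(q-t)$. Hence $v=s_0$, $l=q$ and $m=-\beta q$. Putting $\rho_+=\dot r_+$ in (\ref{g}) and integrating by parts gives $g=4J(q)/(\pi B)$.

The uniform limits follow because $t_*$ and $r_\pm$ are continuous in $(b,q)$. For $0<q<\frac\pi2$ we have $\dot r_-<0$ and $r_+>0$ on $[0,t_*]$, so the smoothness argument applies again. Together with Theorem \ref{thm1}, and with (i) for the light triple, this proves Lemma \ref{lem-coeff}.

\subsection{The characteristic equation}

From now on, $\kappa=\diag(a,b)$ and $\kappa'=\diag(b,a)$ are $2\times2$ matrices. Likewise $p=\diag(p_a,p_b)$, and similarly for $\iota,g,l,m$. Let $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For scalar variables $z$ and $c$, define $\Sigma=z^2-2zc+1$ and the symmetric matrices
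\begin{align}
K&=c\kappa'+\gamma\sigma,\qquad N=z-K,\qquad G=\gamma^2g,\nonumber\\
D&=N+pKp=z+\gamma(1+p_ap_b)\sigma+\gamma^2c\,\iota,\label{D}\\
A&=Bq\Sigma+Bd(\kappa+\gamma c\sigma)+d\,p(\kappa'+\gamma c\sigma)p-\beta N\frac{l}{\kappa'}N+(1-c^2)p^2m .\label{A}
\end{align}
With $\tilde D$ the adjugate of $D$, put
\begin{equation}\label{Q}
Q(z,c)=\det\begin{pmatrix}G&D\\D&A\end{pmatrix}=(\det D)^2-\tr(G\tilde DA\tilde D)+\det G\det A .
\end{equation}
This real polynomial has total degree at most four. Conjugation by $\diag(1,-1)$ shows that $Q(-z,-c)=Q(z,c)$. Hence $Q=Q_4+Q_2+Q_0$, with $Q_k$ homogeneous of degree $k$.

\begin{lemma}\label{lem-char}
Let both triples be regular and let $\sinh\xi\,\sinh\eta\ne0$. System (\ref{lin}) has a nonzero solution satisfying (\ref{bloch}) if and only if
\begin{equation}\label{char}
Q(z,c)=0,\qquad z=\frac{\sinh(\xi+\eta)}{\sinh\eta},\qquad c=\cosh\xi .
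\end{equation}
\end{lemma}

Consider first the triple around bead $j$, so that $\kappa=\kappa_j$ for the moment. Let $M_\pm$ and $X_\pm$ be the tangent lines at $\pm t_*$ of $\kappa'u_j+\kappa u_{j\pm1}$ and of $u_{j\mp1}$. Thus $M_-$ and $M_+$ describe the centres of mass of the incoming and outgoing pairs, while $X_-$ and $X_+$ describe the incoming and outgoing single beads. We have $X_\pm=M_\pm\pm Y_\pm$. The centre of mass of the triple moves freely, so $M_++\kappa X_+=M_-+\kappa X_-$.

Write $\bar y=\frac12(y_++y_-)$ and $\hat y=\frac12(y_+-y_-)$ for each of these quantities, and put $U=\bar Y/(1+\kappa)$. The relations above become
\begin{equation}\label{kin}
\hat M=-\kappa U,\qquad\hat X=U,\qquad\bar X=\bar M+\hat Y .
\end{equation}
Write affine functions as $y_0+y_1t$. The two triples have the same $E$, the energy of the pair between them. Lemma \ref{lem-table} gives, after dropping the common factor $\sqrt{2E}$,
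\begin{equation}\label{YU}
\begin{aligned}
\hat Y_0&=p\,(m\hat\psi_1-\kappa'\bar\psi_0),&\qquad\hat Y_1&=-B\kappa'(p\bar\psi_1+\kappa gp^{-1}\hat\psi_0),\\
U_0&=p^{-1}\hat\psi_0-\frac{\beta l}{B\kappa'}\hat Y_1,&U_1&=Bp^{-1}\hat\psi_1 .
\end{aligned}
\end{equation}

By Remark \ref{rem-groups}, a solution of (\ref{lin}) is the same as a choice of $(\psi_-,\psi_+,\bar M)$ for every triple such that $\psi$ and $M$ agree across each pair phase and $X$ agrees across each free flight. Under (\ref{bloch}), the data of the triple centred at $jd$ are $e^{j\xi}$ times data that depend only on the parity of $j$. We collect the two parities into vectors in $\C^2$ and return to the matrix notation. The matching conditions are
$$
\psi_+(t)=e^\xi\sigma\psi_-(t-d),\qquad M_+(t)=e^\xi\sigma M_-(t-d),\qquad X_+(t)=e^{2\eta}X_-(t-2q).
$$
Since $\partial_t^2=0$ on affine functions, they are equivalent to
$$
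\bar\psi=(\mathcal K+\mathcal K_1\partial_t)\hat\psi,\qquad\bar M=(\mathcal K+\mathcal K_1\partial_t)\hat M,\qquad
\bar X=\Big(\coth\eta+\frac{q\,\partial_t}{\sinh^2\eta}\Big)\hat X,
$$
where
$$
\mathcal K=\frac{e^\xi\sigma+1}{e^\xi\sigma-1}=\frac{c+\sigma}{\sinh\xi},\qquad
\mathcal K_1=-d\,\partial_\xi\mathcal K=\frac{d(1+c\sigma)}{\sinh^2\xi}.
$$
Eliminating $M$ and $X$ by (\ref{kin}) leaves the equation for $\bar\psi$ and
\begin{equation}\label{reduced}
\hat Y_1=\mathcal NU_1,\qquad\hat Y_0=\mathcal NU_0+\mathcal N_1U_1,
\end{equation}
where $\mathcal N=\coth\eta+\mathcal K\kappa$ and $\mathcal N_1=q/\sinh^2\eta+\mathcal K_1\kappa$.

We have $\sinh\xi\coth\eta=z-c$, $\sinh^2\xi/\sinh^2\eta=\Sigma$ and $\sigma\kappa=\kappa'\sigma$. Therefore
\begin{align*}
\sinh\xi\;\mathcal N\sqrt{\kappa'}&=\sqrt{\kappa'}N,&
\sinh^2\xi\;\mathcal N_1\sqrt{\kappa'}&=\sqrt{\kappa'}\,[q\Sigma+d(\kappa+\gamma c\sigma)],\\
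\sinh\xi\,\sqrt{\kappa'}\mathcal K\sqrt{\kappa'}&=K,&
\sinh^2\xi\,\sqrt{\kappa'}\mathcal K_1\sqrt{\kappa'}&=d(\kappa'+\gamma c\sigma).
\end{align*}
Substitute $\hat\psi_0=p\sqrt{\kappa'}\,w_0$ and $\hat\psi_1=\sinh\xi\;p\sqrt{\kappa'}\,w_1$ into (\ref{YU}), together with $\bar\psi_1=\mathcal K\hat\psi_1$ and $\bar\psi_0=\mathcal K\hat\psi_0+\mathcal K_1\hat\psi_1$. The first equation in (\ref{reduced}) becomes
$$
\hat Y_1=-B\sqrt{\kappa'}\,(pKp\,w_1+Gw_0)=B\sqrt{\kappa'}\,Nw_1,
$$
that is, $Gw_0+Dw_1=0$. It also gives $U_0=\sqrt{\kappa'}\,(w_0-\beta\frac l{\kappa'}Nw_1)$. The second equation in (\ref{reduced}), multiplied by $\sinh\xi\,(\kappa')^{-1/2}$, then becomes $Dw_0+Aw_1=0$. The determinant of these two equations is $Q$. This proves Lemma \ref{lem-char}.

\subsection{A criterion for spectral stability}

\begin{lemma}\label{lem-crit}
Let $q>0$, let both triples be regular, and let $Q_4(1,0)\,Q_4(2,1)\ne0$. The wave is spectrally stable if and only if
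\begin{itemize}
\item[(a)] all roots of $Q(\cdot,c)$ are real for every $c\in[-1,1]$, and
\item[(b)] all roots of $Q(\cdot,1)$ are at most $1$.
\end{itemize}
\end{lemma}

Introduce the homogeneous quartic
$$
H(X,Y,T)=Q_4(X+Y,X)+(X^2+T^2)\,Q_2(X+Y,X)+(X^2+T^2)^2Q_0 .
$$
Its coefficient of $Y^4$ is $Q_4(1,0)\ne0$. If $\varrho^2=X^2+T^2\ne0$, then
\begin{equation}\label{HQ}
H(X,Y,T)=\varrho^4\,Q\big((X+Y)/\varrho,\,X/\varrho\big).
\end{equation}
In particular, (\ref{char}) is equivalent to $H(\coth\xi,\coth\eta,i)=0$. The imaginary parts of $\xi$ and $\eta$ in Lemma \ref{lem-bloch} are arbitrary. So the wave is stable if and only if
\begin{equation}\label{nozero}
H(\coth\xi,\coth\eta,i)\ne0\qquad\mbox{whenever}\qquad\frac{\re\xi}d=\frac{\re\eta}q>0 .
\end{equation}

We use the following theorem of G{\aa}rding \cite{Garding}. A real homogeneous polynomial $H$ is called hyperbolic with respect to a real vector $e$ if $H(e)\ne0$ and, for every real $w$, all zeros of $\tau\mapsto H(w+\tau e)$ are real. In that case $H$ is also hyperbolic with respect to every $w$ for which these zeros are all negative. In particular, $H(w+iw')\ne0$ for such $w$ and all real $w'$.

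Assume (a) and (b). By (a) and (\ref{HQ}), $H$ is hyperbolic with respect to $e=(0,1,0)$. For $w=(X,Y,0)$ with $X,Y>0$, the zeros are $\tau=X(z_k-1)-Y$, where $z_k$ are the roots of $Q(\cdot,1)$. They are negative by (b). Hence
\begin{equation}\label{halfplane}
H(X,Y,i)\ne0\qquad\mbox{whenever}\qquad\re X>0,\quad\re Y>0,
\end{equation}
and (\ref{nozero}) follows.

Conversely, assume (\ref{nozero}). The polynomial
$$
\Pi(\zeta_1,\zeta_2)=(1-\zeta_1)^4(1-\zeta_2)^4\,H\Big(\frac{1+\zeta_1}{1-\zeta_1},\frac{1+\zeta_2}{1-\zeta_2},i\Big)
$$
has no zeros on the tori $|\zeta_1|=\tau^d$, $|\zeta_2|=\tau^q$, $0<\tau<1$. Also $\Pi(0,0)=Q_4(2,1)\ne0$. For $|\zeta_1|=\tau^d$, the number of zeros in $|\zeta_2|<\tau^q$ does not depend on $\zeta_1$ or $\tau$, by the argument principle. It is zero for small $\tau$, and so for all $\tau<1$. The same holds with the variables exchanged. Hence $\Pi$ has no zeros in the open unit bidisc, which is (\ref{halfplane}).

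By continuity, the four zeros of $H(X,\cdot,i)$ satisfy $\re Y\le0$ also when $X=iX'$ with $X'$ real. The zeros of the real polynomial $H(X',\cdot,1)$ then all lie in the closed upper half-plane, so they are real. By (\ref{HQ}), this is (a) for $|c|<1$, and the endpoints follow by continuity. As $X\to+\infty$, the zeros satisfy $Y/X\to z_k-1$, which gives (b). This proves Lemma \ref{lem-crit}.

\begin{remark}
Lemmas \ref{lem-char} and \ref{lem-crit} use no small parameter. Under their stated hypotheses, they apply to every solution of (\ref{profile}) with the pattern of contacts described in Theorem \ref{thm1}.
\end{remark}

\subsection{Proof of Theorem \ref{thm2}}

{\em The case $q=0$.} Here $t_a=t_b=0$, so $p=1$, $G=0$ and $Q=(z^2-4ab)^2$. Suppose that (\ref{bloch}) has a nonzero solution with $\re\lambda>0$. If $\sin\theta\ne0$, then (\ref{char}) reads
$$
\sinh^2(\pi\lambda)=-4ab\sin^2\theta ,
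$$
which is impossible because $4ab\le1$. If $\sin\theta=0$, then $u_{j+2}=u_j$. In that case $bu_0+au_1$ is affine and $\rho_0$ is a combination of $\dot\varphi$ and $\beta\varphi+t\dot\varphi$, so there is no exponential growth. Hence the wave is stable.

\medskip
{\em Estimates for small $q>0$.} The following estimates are uniform in $b\in(0,\frac12]$, and $o(1)$ refers to $q\to0$. By (\ref{close}), both triples have $h=s_0\kappa'q(1+O(q))$ and $s=s_0+O(q)$. By Lemma \ref{lem-coeff}(i), they are regular and
\begin{equation}\label{small}
\iota=O(q^{2\alpha+2}),\qquad0<g=O(q^{2\alpha+1}),\qquad l/\kappa'=O(q),\qquad m/\kappa'=O(q).
\end{equation}
Thus $A$ has bounded coefficients and $Q_4\to z^4$. Lemma \ref{lem-crit} therefore applies.

\medskip
{\em Condition (a).} Let $|c|<1$. By (\ref{D}), $\det D$ has two real roots $z_\pm=\pm2\gamma(1+o(1))$. At either root, let $e$ be a real unit vector with $De=0$. Then $\tilde D=(\tr D)\,ee^T$ and $|\tr D|=z_+-z_-$.

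We claim that $\langle Ae,e\rangle>0$. Put $y=\sqrt{\kappa'}\,pe$ and $C=1+c\sigma$, so that $1-|c|\le C\le2$. The first two terms of (\ref{A}) are positive definite, since $\Sigma>0$ and $\kappa+\gamma c\sigma=\sqrt\kappa\,C\sqrt\kappa$. The third term contributes $d\langle Cy,y\rangle$. From $De=0$ we get
$$
Ne=-pKpe=-p\sqrt{\kappa'}\,\sigma Cy .
$$
By (\ref{small}), the last two terms of (\ref{A}) contribute
$$
O(q)|Cy|^2+O(q)(1-c^2)|y|^2=O(q)\langle Cy,y\rangle .
$$
Hence $\langle Ae,e\rangle\ge(d-O(q))\langle Cy,y\rangle>0$.

For symmetric $2\times2$ matrices this implies $\det A\le\|A\|\langle Ae,e\rangle$. Likewise, $0<\det G\le\|G\|\langle Ge,e\rangle$. Since $\|G\|=o(\gamma^2)$, formula (\ref{Q}) gives
$$
Q(z_\pm,c)\le-\langle Ge,e\rangle\langle Ae,e\rangle\left[(z_+-z_-)^2-\|G\|\,\|A\|\right]<0 .
$$
On the other hand, $Q(0,c)=16\gamma^4(1+o(1))>0$ for $|c|\le1$, and $Q>0$ for large $|z|$. So $Q(\cdot,c)$ has four real roots, with
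\begin{equation}\label{interlace}
z_1\le z_-\le z_2<0<z_3\le z_+\le z_4 .
\end{equation}
By continuity this also holds for $|c|=1$. Thus (a) holds for every $b$, and the wave is stable if and only if $z_4\le1$ at $c=1$.

\medskip
{\em Condition (b).} Put $n=(\sqrt a,\sqrt b)^T$ and $n'=(p_a\sqrt b,\,p_b\sqrt a)^T$. At $z=c=1$,
$$
N=nn^T,\qquad D=nn^T+n'n'^T,\qquad A=d'\,nn^T+d\,n'n'^T,
$$
where $d'=Bd-\beta(al_a/b+bl_b/a)=B\pi+O(q)$. Substitution in (\ref{Q}) gives the exact factorization
\begin{equation}\label{factor}
Q(1,1)=\Delta^2(\Delta^2-\mathcal E),
\end{equation}
where $\Delta=\det(n,n')=ap_b-bp_a$ and
$$
\mathcal E=\gamma^2g_a(d'ap_b^2+db)+\gamma^2g_b(d'bp_a^2+da)-\gamma^4g_ag_b\,dd'>0 .
$$

If $\Delta\ne0$, then $D$ is positive definite at $z=c=1$, so $z_+<1$. By (\ref{interlace}), $z_4\le1$ if and only if $Q(1,1)\ge0$. So the wave is stable if and only if $\Delta^2\ge\mathcal E$.

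If $b=\frac12$, the two triples are identical by Remark \ref{rem-mono}, so $\Delta=0$. At $z=c=1$, the vector $e=(1,-1)^T$ satisfies $Ne=De=Ae=0$ and $\langle\partial_zA\,e,e\rangle=0$. Thus $(0,e)$ lies in the kernel of the symmetric matrix in (\ref{Q}), and Jacobi's formula gives $Q(1,1)=\partial_zQ(1,1)=0$. Hence $z_3=z_4=1$ and the wave is stable.

\medskip
{\em The threshold.} For $b\le\frac14$ we have $\Delta\ge\frac12+o(1)$ and $\mathcal E=o(1)$, so the wave is stable.

For $b\in[\frac14,\frac12]$, both values of $h$ are comparable to $q$, and $\partial_bh$ and $\partial_bs$ are bounded by Theorem \ref{thm1}. Lemma \ref{lem-coeff}(i) shows that $\mathcal E$ is comparable to $q^{2\alpha+1}$ and that $\partial_b\mathcal E=O(q^{2\alpha})$. It also gives $\partial_bp=o(1)$. Hence
$$
\partial_b\Delta=-2+o(1),\qquad\partial_b\sqrt{\mathcal E}=O(q^{\alpha-1/2})=o(1).
$$
It follows that $\Delta=(1-2b)(1+o(1))$, which is positive for $b<\frac12$. Also $\Delta-\sqrt{\mathcal E}$ is strictly decreasing and has a single zero $b_*\in(\frac14,\frac12)$. This zero defines $\varepsilon_*(q)$.

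As $q\to0$, we have $b_*\to\frac12$ and
$$
(1-\varepsilon_*)^2\sim(1-2b_*)^2\sim\mathcal E\sim\frac{\pi(B+1)}4\Big(\frac{s_0q}2\Big)^{2\alpha+1}s_0^{-3}A_2(\tfrac12,0)=k_\alpha^2\,q^{2\alpha+1},
$$
because $(B+1)/B=2\alpha/(\alpha+1)$. This is (\ref{window}).

\medskip
{\em The real multiplier.} Let $b_*<b<\frac12$. Take $\xi=d\tau$ and $\eta=q\tau+\frac{i\pi}2$ with $\tau>0$. Then
$$
c=\cosh(d\tau),\qquad z=c+\sinh(d\tau)\tanh(q\tau).
$$
As $\tau\to0$, $Q\to Q(1,1)<0$ by (\ref{factor}). As $\tau\to\infty$, $Q/c^4\to Q_4(2,1)>0$. So $Q$ vanishes for some $\tau>0$, which gives $\mu=e^{2(\xi+\eta)}=-e^{2\pi\tau}<-1$. For $q=\pi/L$, iterating (\ref{bloch}) gives $u_{j-2L}=(-1)^{L-1}u_j$, as stated in Remark \ref{rem-ring}. This proves Theorem \ref{thm2}.

\subsection{Proof of Theorem \ref{thm3}}

We first check that $q_0$ is well defined for every $\alpha>1$; the case $\alpha=\frac32$ is in \cite{BP}. Let $\chi=\varphi^\alpha$ on $[0,\pi]$ and $\chi=0$ elsewhere on $\R$. Then $J(q)=\frac\pi{2s_0^2}(\chi*\chi)(2q)$. The function $\chi$ is symmetric about $\frac\pi2$ and strictly increasing on $[0,\frac\pi2]$. Hence, for $0<u<\pi$,
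$$
(\chi*\chi)'(u)=\int_0^{\pi/2}\chi'(t)\,[\chi(u-t)-\chi(u+t-\pi)]\,dt>0,
$$
because $u-t$ is closer to $\frac\pi2$ than $u+t-\pi$ is. By the Cauchy--Schwarz inequality, $\int\chi^2\ge4s_0^2/\pi$, so $J(\frac\pi2)\ge2$. Since $J(0)=0$, the root $q_0$ exists and is unique.

We may assume that $q_1<q_0$. Stability for $q\le q_1$ and $b\le\frac14$ was proved in the previous subsection. Let $q\in[q_1,\frac\pi2]$ and $b\to0$.

The light triple has $h=O(b)$ and $s\to s_0$. By Lemma \ref{lem-coeff}, both triples are regular and $\iota_a,g_a,l_a,m_a=O(b)$. So $A$ has bounded coefficients, $G\to0$ and $Q_4\to z^4$, and Lemma \ref{lem-crit} applies.

Put $z=\gamma\zeta$ and
$$
\widehat Q(\zeta,c)=\gamma^{-4}Q(\gamma\zeta,c)=\det\begin{pmatrix}g&D/\gamma\\D/\gamma&A\end{pmatrix}.
$$
We have
$$
D/\gamma=\zeta+(1+p_ap_b)\sigma+\gamma c\,\iota,\qquad(\kappa')^{-1/2}N=\sqrt\kappa\,(\zeta+\sigma)-c\sqrt{\kappa'} .
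$$
Hence the coefficients of $\widehat Q$ are polynomials in $c,q,\sqrt a,\sqrt b$ and the entries of $p,\iota,g,l,m$. By Lemma \ref{lem-coeff}(ii), $D/\gamma\to\zeta+2\sigma$ and
$$
A\to\diag\big(Bq+Bd,\ Bq+d-\beta qc^2-\beta q(1-c^2)\big)=\diag(B\pi,\pi).
$$
Therefore, uniformly in $q$ and in $c\in[-1,1]$, the coefficients of $\widehat Q$ converge to those of
\begin{equation}\label{limit}
(\zeta^2-4)^2-4J(q)\Big(4+\frac{\zeta^2}B\Big).
\end{equation}
On compact subsets of $(q_1,\frac\pi2)$, their $q$-derivatives also converge. With $\lambda=i\varepsilon\zeta\sin(\theta)/\pi$, the polynomial (\ref{limit}) is, up to a factor, the leading-order characteristic polynomial found in \cite{BP}.

The quartic (\ref{limit}) has two nondegenerate negative minima and a nondegenerate local maximum $16(1-J(q))$ at $\zeta=0$. For small $b$, $\widehat Q$ therefore has two negative minima and, between them, a nondegenerate local maximum with value $\mathfrak m(c,q,b)\to16(1-J(q))$. Its roots are all real if and only if $\mathfrak m\ge0$. The roots of $Q$ are $O(\gamma)$, so (b) follows from (a). Thus the wave is stable if and only if
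$$
\mathfrak m_*(q,b):=\min_{|c|\le1}\mathfrak m(c,q,b)\ge0 .
$$

Fix a closed interval in $(q_1,\frac\pi2)$ with $q_0$ in its interior. Outside it, $\mathfrak m_*$ has the sign of $q_0-q$ for small $b$. Inside it, $\partial_q\mathfrak m$ equals $\partial_q\widehat Q$ at the local maximum, and this tends uniformly to $-16J'(q)<0$. So $\mathfrak m_*$ is continuous and strictly decreasing there, and it has exactly one zero $q_*(\varepsilon)$. Since $\mathfrak m_*\to16(1-J)$ uniformly, $q_*(\varepsilon)\to q_0$. This proves Theorem \ref{thm3}.

\section{Conclusion}

We have reduced the Floquet problem for periodic travelling waves in the infinite granular dimer chain to the quartic equation (\ref{char}). This determines the set of spectrally stable waves near the two sides $\varepsilon=0$ and $q=0$ of the parameter rectangle. Near the first side, that set is bounded by a single threshold $q=q_*(\varepsilon)$. Near the second, it contains every mass ratio outside a cusp-shaped region adjacent to $\varepsilon=1$. In particular, waves near binary oscillations are stable when the beads are identical, but every sufficiently small nonzero alternation of the masses makes them unstable.

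Two questions remain open. The constants $q_1$ and $\varepsilon_0$ are not explicit, and we have not treated the rest of the rectangle. There, Lemma \ref{lem-crit} reduces stability to two three-bead problems for as long as the pattern of contacts and the hypotheses of that lemma persist. Our results are also purely spectral, and nonlinear stability of these waves is not known to us.

\end{document}
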